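\documentclass[12pt]{amsart}
\usepackage{fullpage}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\R{{\mathbb R}}
\def\s{{\mathbb S}}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\trace}{trace}

\begin{document}

\title[Biconservative hypersurfaces and the minimal cone]{Invariant biconservative hypersurfaces and their distance from the minimal cone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper we give a short, elementary proof of the theorem of Montaldo, Oniciuc and Ratto on proper $SO(p+1)\times SO(q+1)$-invariant biconservative hypersurfaces of $\R^{p+q+2}$, taking into account its recent correction. The proof rests on the fact that the signed distance from the minimal cone satisfies an exact linear equation along each profile curve. No phase plane is needed.
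\end{abstract}

\maketitle

\section{Introduction}

A hypersurface of $\R^n$, with shape operator $A$ and $f=\trace A$, is said to be \emph{biconservative} when
\begin{equation}\label{bic}
2A(\grad f)+f\grad f=0\,.
\end{equation}
This is the tangential part of the biharmonic equation, and it expresses the conservation law for the stress-bienergy tensor (see \cite{CMOP}). It holds trivially if $f$ is constant; the remaining solutions are called \emph{proper}.

Proper biconservative hypersurfaces of $\R^3$ and $\R^4$ were studied in \cite{CMOP,HV}, and their local structure in any dimension is described in \cite{BSV}. In \cite{MOR}, Montaldo, Oniciuc and Ratto considered those which are invariant under $SO(p+1)\times SO(q+1)$. Such a hypersurface is generated by a \emph{profile curve} in the open quadrant $Q=\{(x,y): x,y>0\}$, and the half-line
\[
\ell=\{(x,y)\in Q:\ \sqrt p\,y=\sqrt q\,x\}
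\]
generates a minimal cone. Recently, Montaldo, Oniciuc, Ratto and Siffert \cite{MORS} corrected part of the main theorem of \cite{MOR} and extended the analysis to all linear actions of cohomogeneity two.

Our aim is a simpler proof of the following result, which is obtained by combining Theorem~\ref{thm:ends} with Propositions~\ref{prop:families} and~\ref{prop:origin}.

\begin{theorem}\label{thm:main}
Let $p,q\ge1$ and $n=p+q+2$. There is an infinite family of proper $SO(p+1)\times SO(q+1)$-invariant biconservative immersions
\[
\s^p\times\s^q\times(s_-,+\infty)\to\R^n\,,\qquad s_-\ge-\infty\,,
\]
whose unit speed profile curves $\gamma(s)$ are inextendible in $Q$ and have these properties.
\begin{itemize}
\item[(i)] $\gamma$ is asymptotic to $\ell$, in the sense that $\dot\gamma(s)$ and $\gamma(s)/s$ both converge to the unit vector of $\ell$ as $s\to+\infty$.
\item[(ii)] If $p+q\le17$, then $\gamma$ crosses $\ell$ at arbitrarily large values of $s$. If $p+q\ge18$, then $\gamma$ does not meet $\ell$ for large $s$.
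\item[(iii)] Infinitely many of these hypersurfaces are incomplete. Infinitely many others are complete, and for them {\rm(i)} and {\rm(ii)} hold along both ends.
\item[(iv)] $\gamma$ stays at positive distance from the origin.
\end{itemize}
\end{theorem}

\begin{remark}
The incomplete members of the family satisfy all the assertions of \cite[Theorem~1.1]{MOR}, except that they are not ``cones'' with vertex at the origin. That description (see \cite[Theorem~4.12]{MOR}) is incorrect, as was pointed out in \cite{MORS}; we show in Proposition~\ref{prop:origin} that only $\ell$ reaches the origin. The complete members give the corrected statement \cite[Corollary~1.6]{MORS}. As in the arguments of both papers, ``asymptotic'' refers to directions. The Euclidean distance from $\ell$ is discussed in Remark~\ref{rem:distance}.
\end{remark}

The proofs in \cite{MOR} and \cite{MORS} follow the method used for invariant minimal hypersurfaces in \cite{ABPRS,BDG,Mazet}. After passing to polar coordinates and changing the time, one obtains a nonlinear vector field in two dimensions. One shows that its trajectories converge to a stationary point, by Poincar\'e--Bendixson theory in \cite{MOR} and by a Lyapunov function on a compactified phase space in \cite{MORS}. Finally, one linearizes at that point and translates the information back to the profile curve.

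Here we work with the profile curve itself, parametrized by arc length. The main observation is that its signed distance $u$ from $\ell$ satisfies
\[
3\ddot u+\Big(p\,\frac{\dot x}{x}+q\,\frac{\dot y}{y}\Big)\dot u+\frac{\sqrt{pq}}{xy}\,u=0\,,
\]
with no error term. One differentiation of the energy of this equation gives the explicit bound $\dot u^2\le C(xy)^{-2/3}$, and hence (i), without any discussion of limit sets. The same equation gives (ii), without the local theory of foci and nodes. From the theory of ODE, the proof of Theorem~\ref{thm:main} uses only existence, uniqueness, continuation and continuous dependence.

The other ingredients are known, and we include their short proofs. The monotone quantities $I$ and $J$ below come from \cite[Lemma~4.3]{MOR}. A separate completeness argument for this action, with lower bounds for $x$ and $y$, is also given in \cite{MORS}, and we claim no novelty for that step. Our energy is of the classical Sonin--P\'olya type (see \cite[\S7.31]{Szego}), and the zeros of $u$ are counted by the usual Riccati argument for Kneser's oscillation criterion (see \cite[Chapter~XI]{Hartman}).

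\section{$SO(p+1)\times SO(q+1)$-invariant immersions}

In this section we derive the equation of the profile curves, as in \cite{MOR}. Let $\gamma(s)=(x(s),y(s))$ be a curve in $Q$ with $\dot x=\cos\alpha$ and $\dot y=\sin\alpha$. It generates the immersion
\begin{equation}\label{imm}
\varphi:\s^p\times\s^q\times(s_-,s_+)\to\R^{p+1}\times\R^{q+1}\,,\qquad \varphi(w,z,s)=(x(s)\,w,\ y(s)\,z)\,,
\end{equation}
whose induced metric is $x^2g_{\s^p}+y^2g_{\s^q}+ds^2$. Throughout the paper we write
\[
a=\frac p3\,,\qquad b=\frac q3\,,\qquad m=a+b\,,\qquad \alpha_0=\arctan\sqrt{q/p}\,.
\]

\begin{proposition}\label{prop:ode}
If
\begin{equation}\label{ode}
\dot\alpha=b\,\frac{\dot x}{y}-a\,\frac{\dot y}{x}\,,
\end{equation}
then the immersion \eqref{imm} is biconservative and $f=-2\dot\alpha$.
\end{proposition}

\begin{proof}
Differentiating the unit normal $(-\dot y\,w,\ \dot x\,z)$ along $\s^p$, $\s^q$ and $\partial_s$, we find the principal curvatures $\dot y/x$, $-\dot x/y$ and $\dot\alpha$, with multiplicities $p$, $q$ and $1$. Thus $f=\dot\alpha+p\,\dot y/x-q\,\dot x/y$ and $\grad f=\dot f\,\partial_s$. Condition \eqref{bic} becomes $\dot f\,(f+2\dot\alpha)=0$, and \eqref{ode} says that the second factor vanishes.
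\end{proof}

By a \emph{solution} we mean a unit speed curve in $Q$ which satisfies \eqref{ode}, taken on its maximal interval $(s_-,s_+)$. Each initial point and direction determine exactly one solution, and an endpoint $s_\pm$ can be finite only if $\gamma$ tends to the boundary of $Q$ there. The half-line $\ell$ is a solution, with $\alpha\equiv\alpha_0$ and $f\equiv0$. Equation \eqref{ode} is preserved when we reverse the orientation, and also when we exchange $(x,a)$ with $(y,b)$.

\section{Proper $SO(p+1)\times SO(q+1)$-invariant biconservative immersions}

We prove three lemmas and then deduce the behaviour of solutions at infinity. Along a solution we set
\[
u=y\cos\alpha_0-x\sin\alpha_0=\frac{\sqrt a\,y-\sqrt b\,x}{\sqrt m}\,,\qquad
P=a\,\frac{\dot x}{x}+b\,\frac{\dot y}{y}\,,\qquad K=\frac{\sqrt{ab}}{xy}\,.
\]
Then $u$ is the signed distance from $\ell$, and $\dot u=\sin(\alpha-\alpha_0)$.

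\begin{lemma}\label{lem:linear}
Along any solution,
\begin{equation}\label{linear}
\ddot u+P\,\dot u+K\,u=0\,.
\end{equation}
\end{lemma}

\begin{proof}
We insert \eqref{ode} into $\ddot x=-\dot\alpha\,\dot y$ and $\ddot y=\dot\alpha\,\dot x$. Since $\dot x^2+\dot y^2=1$, this gives
\begin{equation}\label{coord}
\ddot x+P\,\dot x=\frac ax\,,\qquad \ddot y+P\,\dot y=\frac by\,.
\end{equation}
Therefore
\[
\sqrt m\,(\ddot u+P\,\dot u)=\frac{b\sqrt a}{y}-\frac{a\sqrt b}{x}=-\frac{\sqrt{ab}}{xy}\,\big(\sqrt a\,y-\sqrt b\,x\big)\,.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:energy}
On any interval where $\dot x,\dot y\ge0$, the function
\[
E=(xy)^{2/3}\,(\dot u^2+K u^2)
\]
is nonincreasing.
\end{lemma}

\begin{proof}
Put $R=\dot x/x+\dot y/y$. Then $\dot K=-RK$, and $0\le R\le3P$ because $p,q\ge1$. By \eqref{linear},
\[
\dot E=-\frac13\,(xy)^{2/3}\,\big(2\,(3P-R)\,\dot u^2+RK u^2\big)\le0\,.\qedhere
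\]
\end{proof}

To see that Lemma~\ref{lem:energy} applies for large $s$, we use the functions $I=y^b\,\dot x$ and $J=x^a\,\dot y$. They are nondecreasing, since \eqref{ode} gives
\begin{equation}\label{IJ}
\dot I=\frac{a\,y^b\,\dot y^2}{x}\,,\qquad \dot J=\frac{b\,x^a\,\dot x^2}{y}\,.
\end{equation}

\begin{lemma}\label{lem:escape}
If a solution has $\dot x>0$ or $\dot y>0$ at some point, then $s_+=+\infty$, and both $\dot x$ and $\dot y$ are positive for large $s$.
\end{lemma}

\begin{proof}
By symmetry we may assume that $\dot x(0)>0$. For $s\ge0$ we have $y^b\dot x\ge I(0)>0$. Hence $\dot x>0$, $x\ge x(0)$ and $y^b\ge I(0)$. So $\gamma$ stays away from the axes, and $s_+=+\infty$.

Suppose that $J\le0$ on $[0,+\infty)$. Then $y\le y(0)$, so $I\ge I(0)$ gives $\dot x\ge\dot x(0)$. By \eqref{IJ}, $\dot J\ge\dot J(0)>0$ on $[0,+\infty)$, a contradiction. Thus $J$, and with it $\dot y$, becomes positive and remains so.
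\end{proof}

\begin{theorem}\label{thm:ends}
Let $\gamma$ be any solution other than $\ell$. Then the immersion \eqref{imm} is proper biconservative, and $s_+=+\infty$ for at least one orientation of $\gamma$. Whenever $s_+=+\infty$,
\begin{equation}\label{limits}
\lim_{s\to+\infty}\dot\gamma(s)=\lim_{s\to+\infty}\frac{\gamma(s)}s=(\cos\alpha_0,\sin\alpha_0)\,.
\end{equation}
Moreover, $\gamma$ then crosses $\ell$ at arbitrarily large values of $s$ if $p+q\le17$, and does not meet $\ell$ for large $s$ if $p+q\ge18$.
\end{theorem}

\begin{proof}
Since $\dot\gamma\ne0$, Lemma~\ref{lem:escape} applies to at least one orientation. It also applies whenever $s_+=+\infty$, for otherwise $\dot x+\dot y\le-1$ and $x+y$ would become negative.

\smallskip
\emph{Convergence.} By Lemma~\ref{lem:escape}, we may take $0<\alpha<\pi/2$ for large $s$. There $x$ and $y$ increase and $\dot x+\dot y\ge1$, so $xy\to+\infty$. Lemma~\ref{lem:energy} gives a constant $C$ such that
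\begin{equation}\label{rate}
\sin^2(\alpha-\alpha_0)=\dot u^2\le C\,(xy)^{-2/3}\longrightarrow0\,.
\end{equation}
Hence $\alpha\to\alpha_0$, which proves \eqref{limits}.

If $f=-2\dot\alpha$ were constant, this convergence would force $\alpha\equiv\alpha_0$. Then $\dot u\equiv0$, and \eqref{linear} would give $u\equiv0$, that is, $\gamma=\ell$. So the immersion is proper biconservative.

\smallskip
\emph{Intersections with $\ell$.} These are the zeros of $u$. They are simple, because $u$ is a nontrivial solution of the linear equation \eqref{linear}. Away from them, $\rho=s\,\dot u/u$ satisfies
\begin{equation}\label{riccati}
-s\,\dot\rho=\rho^2+(sP-1)\,\rho+s^2K\,.
\end{equation}
By \eqref{limits}, $sP\to m$ and $s^2K\to m$. So the coefficients on the right-hand side converge to those of $\rho^2+(m-1)\rho+m$, whose discriminant is
\[
D=(m-1)^2-4m=\frac{(p+q-9)^2-72}{9}\,.
\]

If $p+q\le17$, then $D<0$. Hence, for some $\varepsilon>0$ and all large $s$, the right-hand side of \eqref{riccati} is at least $\varepsilon(1+\rho^2)$. If $u$ had no large zeros, the bounded function $\arctan\rho$ would have derivative at most $-\varepsilon/s$ on a half-line, which is impossible.

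If $p+q\ge18$, then $D>0$ and the limit polynomial is negative at $\rho_*=(1-m)/2$. Hence, for large $s$, we have $\dot\rho>0$ whenever $\rho=\rho_*$, so $\rho$ cannot cross this value downwards. But between two consecutive positive zeros of $u$, the function $\rho$ goes from $+\infty$ to $-\infty$. Thus $u$ has no zeros for sufficiently large $s$.
\end{proof}

\begin{remark}\label{rem:distance}
Although we shall not need it, \eqref{linear} also shows that the distance $|u|$ tends to zero if and only if $p+q\ge4$. In the variable $t=\log s$, the vector $X=(u,s\dot u)$ satisfies
\[
\frac{dX}{dt}=B(t)X\,,\qquad
B(t)=\begin{pmatrix}0&1\\-s^2K&1-sP\end{pmatrix}\longrightarrow
B_\infty=\begin{pmatrix}0&1\\-m&1-m\end{pmatrix}.
\]
If $p+q\ge4$, the eigenvalues of $B_\infty$ have negative real part. Then, for a suitable inner product, $\langle B(t)X,X\rangle\le-\varepsilon\langle X,X\rangle$ for large $t$, and so $X\to0$. If $p+q=2$, they have positive real part, and in the same way $|X|\to+\infty$. If $p+q=3$, then $B_\infty$ is skew-symmetric and \eqref{rate} gives $B(t)-B_\infty=O(e^{-2t/3})$, so $\log|X|$ has a finite limit. In the last two cases $u$ oscillates and $|u|=|X|$ at its critical points, so $u$ does not tend to zero.
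\end{remark}

\section{Complete and incomplete examples}

The family in Theorem~\ref{thm:main} consists of all solutions other than $\ell$, oriented so that $s_+=+\infty$. Parts (i) and (ii) have just been proved, and in this section we obtain (iii) and (iv).

The metric $x^2g_{\s^p}+y^2g_{\s^q}+ds^2$ is complete exactly when $(s_-,s_+)=\R$. Indeed, in that case $s$ is a $1$-Lipschitz function and the sets $\{|s|\le c\}$ are compact. Otherwise, an $s$-line leaves every compact set within finite length.

\begin{proposition}\label{prop:families}
There are infinitely many solutions defined on $\R$, no two of which differ by a dilation centred at the origin. There are also infinitely many solutions with $s_-$ finite and $s_+=+\infty$.
\end{proposition}

\begin{proof}
For $c>0$, take the solution with $\gamma(0)=(c,1)$ and $\dot\gamma(0)=(1,0)$. Since $J$ is nondecreasing and $J(0)=0<\dot J(0)$, the function $\dot y$ has the sign of $s$. Hence Lemma~\ref{lem:escape} applies to both orientations, and $\gamma$ is defined on $\R$. The number $c$ is the value of $x/y$ at the unique lowest point of $\gamma$, so it is invariant under dilations.

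For the second assertion, fix a point of $Q\setminus\ell$ and consider the solutions starting there with $\alpha(0)\in[-\pi/4,3\pi/4]$. Let $U$ be the set of initial angles for which $I>0>J$ somewhere, and $V$ the set of those for which $J>0>I$ somewhere. These sets are open by continuous dependence, and disjoint because $I$ and $J$ are nondecreasing. Since $-\pi/4\in U$ and $3\pi/4\in V$, some angle belongs to neither. Its solution has $\dot x\dot y\ge0$ everywhere, so by continuity $\alpha$ stays in $[0,\pi/2]$. Then $\dot x+\dot y\ge1$, and $x+y>0$ forces $s_-$ to be finite, while $s_+=+\infty$ by Lemma~\ref{lem:escape}. Such curves cover $Q\setminus\ell$, so there are infinitely many of them.
\end{proof}

It remains to show that the description of these hypersurfaces as cones has to be dropped.

\begin{proposition}\label{prop:origin}
Every solution other than $\ell$ stays at positive distance from the origin.
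\end{proposition}

\begin{proof}
Since $I$ and $J$ are monotone, $x$ and $y$ are monotone near each end of $(s_-,s_+)$. So, if $\gamma$ accumulates at the origin, we may choose the orientation so that $\gamma(s)\to(0,0)$ as $s\to s_-$. Then $I$ and $J$ tend to zero at $s_-$, and consequently $\dot x,\dot y\ge0$ everywhere.

Put $W=x^ay^b$ and $v=(b+1)x^2-ay^2$. From $\dot W=PW$ and \eqref{coord} we get
\[
\frac{d}{ds}(W\dot v)=2(m+1)\,W\dot x^2\ge0\,.
\]
Both $W\dot v$ and $v$ tend to zero at $s_-$, so $v\ge0$. By symmetry, also $(a+1)y^2\ge bx^2$. Thus $x/y$ and $y/x$ are bounded, and so is $\dot u^2+Ku^2$. It follows that $E\to0$ as $s\to s_-$. Since $E$ is nonnegative and, by Lemma~\ref{lem:energy}, nonincreasing, it vanishes identically. Hence $u\equiv0$ and $\gamma=\ell$.
\end{proof}

\begin{remark}
In the proof of \cite[Theorem~4.12]{MOR}, passage through the origin is inferred from the fact that $I$ and $J$ both change sign. On a solution defined on $\R$ they do change sign, but at two different points of $Q$, where the tangent is vertical and horizontal respectively.
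\end{remark}

\end{document}
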